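\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\N}{\mathbb{N}}
\let\setminus=\smallsetminus

\title{A short proof that tangles survive in small topological minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albrechtsen, von Bergen, Jacobs, Knappe and Wollan proved that every $k$-tangle in a graph comes from a $k$-tangle in a topological minor of size bounded in terms of~$k$. For each~$k$, this reduces the question whether $k$-tangles are induced by vertex sets to finitely many graphs. We give a short proof of their theorem that uses no outside result except Menger's theorem. It also lowers the bound on the number of edges from $O(3^{k^{k^5}})$ to $13k^2\,3^{12k}$.
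\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tangles and majority votes}

Robertson and Seymour~\cite{GMX} introduced tangles to locate the highly connected regions of a graph without listing their vertices. A \emph{$k$-tangle}~$\tau$ in a graph~$G$ declares one side of each separation of order less than~$k$ to be small and the other to be big, subject to one rule: no three small sides cover~$G$. We write $(A,B)\in\tau$ when $A$ is the small side.

One way to make such choices is to hold a vote. A \emph{weight function} $w\colon V(G)\to\N$, which may take the value~$0$, \emph{induces}~$\tau$ if $w(A)<w(B)$ for all $(A,B)\in\tau$. A vertex set \emph{induces}~$\tau$ if its indicator function does. The following question is due to Diestel, Hundertmark and Lemanczyk.

\begin{problem}[\cite{DHL}]\label{prob}
Does every tangle in a graph have a vertex set that induces it?
\end{problem}

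\noindent The answer is yes for $k$-tangles with $k\le 3$; see~\cite{ABJKW} for the history. Elbracht, Kneip and Teegen showed that it is yes for all~$k$ once weights are allowed.

\begin{theorem}[\cite{EKT}]\label{thm:EKT}
For every tangle in a graph there is a weight function that induces it.
\end{theorem}

\subsection{The reduction to small graphs}

Albrechtsen, von Bergen, Jacobs, Knappe and Wollan~\cite{ABJKW} proved that, for each~$k$, only finitely many graphs matter for Problem~\ref{prob}. We give a new proof of their results. Throughout the paper, $k\ge1$ is an integer and
\[
M(k):=13k^2\,3^{12k}.
\]
The four numbered results below are those of~\cite{ABJKW}, with $M(k)$ in place of their bound, which is in $O(3^{k^{k^5}})$. The first is their main theorem.

\begin{mainresult}\label{main:reduction}
Let $\tau$ be a $k$-tangle in a graph~$G$. Then $G$ has a connected topological minor~$G'$ with fewer than $M(k)$ edges, and $G'$ has a $k$-tangle~$\tau'$, with the following property. Whenever a weight function on $V(G')$ induces~$\tau'$, its extension by zero to $V(G)$ induces~$\tau$. In particular, every vertex set that induces~$\tau'$ induces~$\tau$.
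\end{mainresult}

\begin{maincorollary}\label{main:cor}
\leavevmode
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If every $k$-tangle in a connected graph with fewer than $M(k)$ edges is induced by a vertex set, then every $k$-tangle in any graph is induced by a set of at most $M(k)$ vertices.
\item There is a number $K(k)$ such that every $k$-tangle in a graph is induced by a weight function of total weight at most~$K(k)$.
\end{enumerate}
\end{maincorollary}

\subsection{Reducing one step at a time}

The graph $G'$ can be reached in single steps, each of which keeps the tangle alive. This makes it possible to prove statements about tangles by induction. The word `survives' is defined in Section~\ref{sec:survive}; for the deletion of an edge it just means that the new tangle includes the old one.

\begin{mainresult}\label{main:sequence}
Let $\tau$ be a $k$-tangle in a graph~$G$. Then there are graphs $G=G_0,G_1,\dots,G_m$ with $k$-tangles $\tau=\tau_0,\tau_1,\dots,\tau_m$ such that $G_m$ is connected and has fewer than $M(k)$ edges, and for $i=1,\dots,m$,
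\begin{itemize}
\item $G_i$ arises from $G_{i-1}$ by the deletion of an edge, the suppression of a vertex or the passage to a proper component, and
\item $\tau_{i-1}$ survives as~$\tau_i$.
\end{itemize}
\end{mainresult}

\noindent Most of the work in~\cite{ABJKW} goes into finding an edge that can be deleted.

\begin{mainresult}\label{main:edge}
Let $\tau$ be a $k$-tangle in a graph $G$ that has minimum degree at least~$3$ and at least $M(k)$ edges. Then $G$ has an edge~$e$ such that some $k$-tangle in $G-e$ includes~$\tau$.
\end{mainresult}

\subsection{Overview of the proof}

The proof in~\cite{ABJKW}, the only earlier one we know of, distinguishes whether or not $G$ has a $(k+1)$-tangle. If it has none, the tangle-tree duality theorem leads to a long and very regular `rainbow-cloud decomposition' of~$G$. One deletes an edge in its middle and orients the new separations according to how they meet the decomposition.

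We need neither the case distinction nor a decomposition. Our proof has two steps.

First, we describe $\tau$ by a \emph{certificate}: at most $3^{3k}$ sets of $k$ vertices, any two of them linked by $k$ disjoint paths, such that the big side of a separation is the one that includes one of these sets. The tangle then survives as long as we keep the subgraph spanned by these sets and keep the sets linked.

The second step does not involve tangles. If no further edge can be deleted, then each of the remaining edges outside that subgraph is indispensable for one of the linkages. Every other vertex of degree at least~$3$ is then a place where two linkages are forced to part, and we show that any two linkages have at most $4k^2$ such places.

Both steps build on earlier ideas. The first adapts the branching argument with which Seibt~\cite{Seibt}, refining Grohe and Schweitzer~\cite[Lemma~3.1]{GS}, found witnessing sets of exponential size. A witnessing subgraph need not have a $k$-tangle of its own, so we run the argument on the free sets of Robertson and Seymour~\cite[Section~12]{GMX}, which are automatically linked.

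The second step is closest to work of Chekuri and Chuzhoy~\cite[Section~2]{CC}, from whom we take the idea of labelling a vertex by two alternating walks, one for each direction of the first linkage. They treat a minor that is minimal for just two linkages, and bound its size by $O(k^4)$ through rerouting. We argue with separations instead, which lets us dispense with minimality for the two linkages at hand and hence deal with many linkages. Xu and Han~\cite{XH} had shown earlier that, for any fixed number of source--sink pairs of bounded connectivity, boundedly many vertices of degree at least~$3$ suffice to preserve these connectivities.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes the terminology. Sections~\ref{sec:cert} and~\ref{sec:edge} carry out the two steps. In Section~\ref{sec:proofs} we combine them to prove the results stated above.

\section{Preliminaries}\label{sec:prelim}

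Graphs are finite and simple, and our notation is that of~\cite{Diestel}. A \emph{$k$-set} is a set of exactly $k$ vertices. We write $X+v$ for $X\cup\{v\}$.

\subsection{Separations and tangles}

Vertex sets $Z_1,\dots,Z_n$ \emph{cover} a graph $G$ if $G=G[Z_1]\cup\dots\cup G[Z_n]$. A \emph{separation} of $G$ is a pair $(A,B)$ of vertex sets that cover~$G$. Its \emph{separator} is $A\cap B$ and its \emph{order} is $|A\cap B|$. A path that starts in $A\setminus B$ stays there until it meets the separator. If $(A,B)$ and $(C,D)$ are separations, then so are their \emph{corners} $(A\cap C,B\cup D)$ and $(A\cup C,B\cap D)$, and the orders of the two corners add up to $|A\cap B|+|C\cap D|$.

A \emph{$k$-tangle} in $G$ is a set $\tau$ of separations of order less than~$k$ that contains $(A,B)$ or $(B,A)$ for every such separation $(A,B)$, and has no three members $(A_i,B_i)$, distinct or not, for which $A_1,A_2,A_3$ cover~$G$. We use two immediate consequences. First, $(X,V(G))\in\tau$ whenever $|X|<k$. Secondly, if $(A,B),(C,D)\in\tau$, then each of their corners that has order less than~$k$ lies in~$\tau$. Indeed, the sets $A$ and $B\cup D$ cover~$G$, and so do $A$, $C$ and $B\cap D$.

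\subsection{Linkages}

Given $k$-sets $X,Y$ in~$G$, an \emph{$X$--$Y$ linkage} is a set of $k$ disjoint, possibly trivial, paths, each directed from a vertex of~$X$ to a vertex of~$Y$. Thus every vertex of $X$ starts one of the paths and every vertex of $Y$ ends one. We write $V(\cP)$ for the set of vertices on the paths of a linkage~$\cP$.

\begin{theorem}[Menger; see {\cite[Theorem~3.3.1]{Diestel}}]\label{thm:menger}
There is an $X$--$Y$ linkage in $G$ if and only if $G$ has no separation $(A,B)$ of order less than~$k$ with $X\subseteq A$ and $Y\subseteq B$.
\end{theorem}

\subsection{Topological minors and survival}\label{sec:survive}

To \emph{suppress} a vertex $v$ of degree~$2$ is to delete it and join its two neighbours, unless they are adjacent already. The \emph{topological minors} of $G$ are the graphs obtainable from~$G$ by deleting edges, deleting vertices and suppressing vertices.

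Let $\tau$ and $\tau'$ be $k$-tangles in $G$ and~$G'$, respectively. Following~\cite{ABJKW}, we say that $\tau$ \emph{survives as}~$\tau'$ in either of two situations:
\begin{itemize}
\item $G'$ is a subgraph of $G$, and $(A\cap V(G'),B\cap V(G'))\in\tau'$ for all $(A,B)\in\tau$;
\item $G'$ arises from $G$ by suppressing~$v$, and a separation $(A,B)$ of $G'$ lies in~$\tau'$ if and only if $(A+v,B)$ or $(A,B+v)$ lies in~$\tau$.
\end{itemize}

\section{Certificates for tangles}\label{sec:cert}

A \emph{certificate} in a graph $G$ is a set $\cB$ of $k$-sets such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $G$ contains an $X$--$Y$ linkage for all $X,Y\in\cB$, and
\item\label{C2} whenever three vertex sets cover $G$, one of them includes a member of~$\cB$.
\end{enumerate}
By~\ref{C2}, $\cB$ is not empty. We always write $T:=\bigcup\cB$ and call its elements \emph{terminals}. Let $\tau_\cB(G)$ be the set of all separations $(A,B)$ of $G$ of order less than~$k$ for which $B$ includes a member of~$\cB$.

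\begin{lemma}\label{lem:tangle}
If $\cB$ is a certificate in $G$, then $\tau_\cB(G)$ is a $k$-tangle in~$G$.
\end{lemma}

\begin{proof}
Given a separation of order less than~$k$, at least one of its sides includes a member of~$\cB$ by~\ref{C2}, and at most one does by~\ref{C1}. So $\tau_\cB(G)$ orients all these separations, and none of its small sides includes a member of~$\cB$. By~\ref{C2}, no three of its small sides cover~$G$.
\end{proof}

\subsection{Finding a small certificate}

Our first aim is the following converse.

\begin{proposition}\label{prop:cert}
For every $k$-tangle $\tau$ in a graph $G$ there is a certificate $\cB$ in $G$ with $|\cB|\le 3^{3k}$ and $\tau=\tau_\cB(G)$.
\end{proposition}

Fix $G$ and $\tau$. A set $X$ of at most $k$ vertices is \emph{free} if no $(A,B)\in\tau$ of order less than~$|X|$ satisfies $X\subseteq A$. Thus the empty set is free, and no free $k$-set is included in a small side of~$\tau$. The following standard lemma lets us enlarge free sets.

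\begin{lemma}\label{lem:free}
If $X$ is free and $|X|<k$, then there is $(A,B)\in\tau$ with $X\subseteq A$ such that $X+v$ is free for every vertex $v\notin A$.
\end{lemma}

\begin{proof}
Among all $(A,B)\in\tau$ of order at most $|X|$ with $X\subseteq A$, of which $(X,V(G))$ is one, choose one with $A$ maximal. Suppose that $v\notin A$ and $X+v$ is not free. Then some $(C,D)\in\tau$ of order at most $|X|$ satisfies $X+v\subseteq C$. The corner $(A\cap C,B\cup D)$ has order at least~$|X|$, since otherwise it would lie in $\tau$ and show that $X$ is not free. Hence the corner $(A\cup C,B\cap D)$ has order at most $|X|$ and lies in~$\tau$. This contradicts the maximality of~$A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
Let $X_1,X_2,X_3$ be free sets. We prove the following by induction on $n:=\sum_{i}(k-|X_i|)$.
\begin{itemize}
\item[$(*)$] \emph{There is a set $\cB$ of at most $3^n$ free $k$-sets such that, whenever sets $Z_1\supseteq X_1$, $Z_2\supseteq X_2$ and $Z_3\supseteq X_3$ cover~$G$, one of them includes a member of~$\cB$.}
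\end{itemize}
If some $X_i$ has $k$ elements, take $\cB:=\{X_i\}$. Otherwise let $(A_i,B_i)\in\tau$ be given for $X_i$ by Lemma~\ref{lem:free}. The sets $A_1,A_2,A_3$ do not cover~$G$. So there is a set~$e$, consisting of a single vertex or of the two ends of an edge, that is included in no~$A_i$. For each~$i$, pick $v_i\in e\setminus A_i$, and let $\cB_i$ be given by the induction hypothesis for the triple in which $X_i$ is replaced by the free set $X_i+v_i$. Then $\cB:=\cB_1\cup\cB_2\cup\cB_3$ satisfies~$(*)$. Indeed, if $Z_1,Z_2,Z_3$ are as in~$(*)$, then $e\subseteq Z_i$ for some~$i$. Hence $X_i+v_i\subseteq Z_i$, and one of the three sets includes a member of~$\cB_i$.

With $X_1=X_2=X_3=\emptyset$ we obtain a set $\cB$ of at most $3^{3k}$ free $k$-sets that satisfies~\ref{C2}. Let $(A,B)\in\tau$. Then $A$ includes no member of~$\cB$. As $\tau$ orients every separation of order less than~$k$, this gives~\ref{C1} by Menger's theorem. By~\ref{C2} it also shows that $B$ includes a member of~$\cB$. So $\tau\subseteq\tau_\cB(G)$, and since both are $k$-tangles they are equal.
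\end{proof}

\subsection{Keeping a certificate}

Let $\cB$ be a certificate in~$G$. A \emph{reduction} of~$G$, with respect to~$\cB$, is a graph $G'$ obtained in one of the following ways:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} by deleting an edge with an end outside~$T$, provided that \ref{C1} still holds afterwards;
\item\label{R2} by suppressing a vertex of degree $2$ outside~$T$;
\item\label{R3} if $G$ is disconnected, by passing to a component that meets~$T$.
\end{enumerate}

\begin{lemma}\label{lem:keep}
If $G'$ is a reduction of $G$, then $\cB$ is a certificate in $G'$, and $\tau_\cB(G)$ survives as $\tau_\cB(G')$.
\end{lemma}

\begin{proof}
We first check that $G[T]\subseteq G'$ and that \ref{C1} holds in~$G'$. For~\ref{R1} this is the definition. In~\ref{R2}, no path of our linkages ends at the suppressed vertex, and a path through it can use the edge between its neighbours instead. In~\ref{R3}, the set $V(G')$ and its complement cover~$G$, so one of them includes some $X\in\cB$. By~\ref{C1}, every terminal is joined to $X$ by a path, so that set includes~$T$. As $G'$ meets~$T$, it follows that $G'$ contains $T$ and all the linkages.

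For~\ref{C2}, let $Z_1,Z_2,Z_3$ cover~$G'$. Since $G[T]\subseteq G'$, the three sets $Z_i\cup(V(G)\setminus T)$ cover~$G$. So one of them includes a member of~$\cB$. This member is a subset of~$T$, and hence of~$Z_i$.

For~\ref{R1} and~\ref{R3}, survival is immediate from $T\subseteq V(G')$. Suppose that $v$ was suppressed, and let $(A,B)$ be a separation of $G'$ of order less than~$k$. The two neighbours of~$v$ are adjacent in~$G'$, so at least one of $(A+v,B)$ and $(A,B+v)$ is a separation of~$G$, of the same order. As $v\notin T$, any such separation lies in $\tau_\cB(G)$ if and only if $B$ includes a member of~$\cB$, that is, if and only if $(A,B)\in\tau_\cB(G')$.
\end{proof}

\section{Finding an edge to delete}\label{sec:edge}

In this section we show that large graphs have reductions.

\begin{proposition}\label{prop:edge}
Let $\cB$ be a certificate in $G$ with $|\cB|\le3^{3k}$. If every vertex outside $T$ has degree at least~$3$ and $G$ has at least $M(k)$ edges, then \ref{R1} applies to some edge of~$G$.
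\end{proposition}

\subsection{Critical edges}

Let $\cP$ be an $X$--$Y$ linkage in~$G$. An edge $e$ is \emph{critical} for~$\cP$ if $G-e$ contains no $X$--$Y$ linkage; in particular, $e$ lies on~$\cP$. A separation $(A,B)$ of a spanning subgraph of $G$ is \emph{tight} for~$\cP$ if
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $A\cap B\subseteq V(\cP)$, and
\item\label{T2} whenever $x$ comes strictly before $y$ on a path of $\cP$, we have $x\in A\setminus B$ or $y\in B\setminus A$.
\end{enumerate}

\begin{lemma}\label{lem:tight}
Let $e=uv$ be critical for $\cP$, and let $\cP$ traverse it from $u$ to~$v$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{tight1} $G-e$ has a tight separation $(A,B)$ such that $u\in A\setminus B$ and all later vertices on the path of~$\cP$ through $u$ lie in $B\setminus A$.
\item\label{tight2} Each end of $e$ lies in the separator of a tight separation of~$G$.
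\end{enumerate}
\end{lemma}

\begin{proof}
By Menger's theorem, $G-e$ has a separation $(A,B)$ of order less than $k$ with $X\subseteq A$ and $Y\subseteq B$. The $k-1$ paths of $\cP$ that avoid~$e$ all meet $A\cap B$. So each meets it exactly once, and $A\cap B$ has no further vertices. Each of these paths lies in $A\setminus B$ before it meets the separator, and in $B\setminus A$ afterwards. The remaining path avoids the separator, so it lies in $A\setminus B$ up to~$u$ and in $B\setminus A$ from $v$ onwards. This proves~\ref{tight1}. For~\ref{tight2}, take $(A,B+u)$ and $(A+v,B)$.
\end{proof}

\subsection{Where two linkages part}

Let $\cP$ and $\cQ$ be linkages in~$G$. A vertex $v$ is a \emph{fork} of $(\cP,\cQ)$ if
\begin{itemize}
\item some edge at $v$ is critical for $\cP$, and
\item $\cQ$ leaves $v$ along an edge that is critical for $\cQ$ and does not lie on~$\cP$.
\end{itemize}

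\begin{lemma}\label{lem:forks}
Every pair $(\cP,\cQ)$ of linkages has at most $4k^2$ forks.
\end{lemma}

\noindent In the proof it helps to picture $\cP$ and $\cQ$ as the rows and columns of a grid. The maps $\alpha$ and $\beta$ below then move along the two kinds of diagonals, and a vertex is determined by the two diagonals through it.

\begin{proof}
All forks lie in $U:=V(\cP)\cap V(\cQ)$. For $x\in U$, let $p(x)$ be the next vertex of~$U$ after $x$ on its path in~$\cP$, if there is one. Define $q(x)$ in the same way for~$\cQ$. Then $p$ and $q$ are partial injections from $U$ to~$U$, and each of $p,p^{-1},q,q^{-1}$ is undefined on at most $k$ vertices. The segment of $\cP$ between $x$ and $p(x)$ has no inner vertex on~$\cQ$, and the segment of $\cQ$ between $x$ and $q(x)$ has no inner vertex on~$\cP$. Put
\[
\alpha:=q^{-1}\circ p\qquad\text{and}\qquad\beta:=q^{-1}\circ p^{-1}.
\]
These are partial injections, each undefined on at most $2k$ vertices of~$U$. So the arcs $x\to\alpha(x)$ partition $U$ into directed cycles and at most $2k$ directed, possibly trivial, paths, which we call \emph{$\alpha$-paths}. Likewise there are at most $2k$ \emph{$\beta$-paths}. Below, all statements about values of these maps refer to values that are defined.

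\medskip\noindent
\textbf{Claim 1.} \emph{No non-empty sequence of applications of $\alpha$ and $\beta$ takes a fork $v$ back to~$v$.}

\smallskip
Let $f$ be the edge along which $\cQ$ leaves~$v$, and let $(C,D)$ be the separation of $G-f$ that Lemma~\ref{lem:tight}\,\ref{tight1} gives for $\cQ$ and~$f$. Thus $v\in C\setminus D$, and all later vertices on its path in~$\cQ$ lie in $D\setminus C$. Let $x\in U\cap(C\setminus D)$, and let $y$ be $p(x)$ or $p^{-1}(x)$. The segment of $\cP$ between $x$ and $y$ avoids~$f$, and by~\ref{T1} it has no inner vertex in $C\cap D$. So $y\in C$. Hence $q^{-1}(y)\ne v$, and $q^{-1}(y)\in C\setminus D$ by~\ref{T2}. Thus $\alpha$ and $\beta$ both map $U\cap(C\setminus D)$ into itself without ever hitting~$v$. This proves Claim~1.

\medskip\noindent
\textbf{Claim 2.} \emph{If $v$ is a fork and $i,j\ge1$, then $\alpha^i(v)\ne\beta^j(v)$.}

\smallskip
By Lemma~\ref{lem:tight}\,\ref{tight2}, $G$ has a separation $(A,B)$ with $v\in A\cap B$ that is tight for~$\cP$. Let $x\in U\cap B$. Then $q(\alpha(x))=p(x)\in B\setminus A$ by~\ref{T2}. By~\ref{T1}, the segment of $\cQ$ between $\alpha(x)$ and $q(\alpha(x))$ has no inner vertex in $A\cap B$, so $\alpha(x)\in B$. Starting from $v\in B$, we obtain inductively that $q(\alpha^i(v))\in B\setminus A$. The same argument with $A$ and $p^{-1}$ in place of $B$ and~$p$ gives $q(\beta^j(v))\in A\setminus B$. This proves Claim~2.

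\medskip
By Claim~1, no fork lies on one of the cycles, so every fork lies on an $\alpha$-path and on a $\beta$-path. Suppose that distinct forks $v,v'$ share both these paths, say with $v'=\alpha^i(v)$ and $i\ge1$. Then for some $j\ge1$ either $v=\beta^j(v')$, contrary to Claim~1, or $v'=\beta^j(v)$, contrary to Claim~2. Hence there are at most $2k\cdot2k$ forks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Put $b:=|\cB|$. Choose a linkage between every two distinct members of~$\cB$, and let $\cL$ consist of these linkages, each taken in both directions. Then $|\cL|\le b^2$. Suppose that \ref{R1} applies to no edge. Then every edge with an end outside~$T$ is critical for some linkage in~$\cL$.

Consider a vertex $v\notin T$, and choose $\cP\in\cL$ for which some edge at $v$ is critical. At least $d(v)-2\ge d(v)/3$ of the edges at $v$ do not lie on~$\cP$. Each such edge $f$ is critical for some $\cQ\in\cL$, and reversing $\cQ$ if necessary we may assume that it leaves $v$ along~$f$. Then $v$ is a fork of $(\cP,\cQ)$, and different edges $f$ give different linkages~$\cQ$. So $v$ is a fork of at least $d(v)/3$ pairs in $\cL\times\cL$. By Lemma~\ref{lem:forks},
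\[
\sum_{v\notin T}d(v)\le 3\cdot4k^2\,|\cL|^2\le12k^2b^4 .
\]
Fewer than $|T|^2\le k^2b^2$ edges have both ends in~$T$. So $G$ has fewer than $13k^2b^4\le M(k)$ edges, a contradiction.
\end{proof}

\begin{remark}
Chekuri and Chuzhoy~\cite[Question~1]{CC} ask how small a topological minor can be chosen if it is to keep $h$ given pairs of $k$-sets linked. In a minimal one that retains the vertices of these sets, every edge is critical and every other vertex has degree at least~$3$. As above, each such vertex is a fork of one of $(2h)^2$ pairs of linkages. So $2kh+16k^2h^2$ vertices suffice.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Deleting edges and reducing graphs}

\begin{proof}[Proof of Theorem~\ref{main:edge}]
Take a certificate $\cB$ for $\tau$ from Proposition~\ref{prop:cert}, and an edge $e$ from Proposition~\ref{prop:edge}. By Lemmas~\ref{lem:tangle} and~\ref{lem:keep}, $\tau_\cB(G-e)$ is a $k$-tangle that includes~$\tau$.
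\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:sequence}]
Take a certificate $\cB$ for $\tau$ from Proposition~\ref{prop:cert}. Starting from $G_0:=G$, let $G_i$ be a reduction of $G_{i-1}$ for as long as there is one, and put $\tau_i:=\tau_\cB(G_i)$. By Lemmas~\ref{lem:tangle} and~\ref{lem:keep}, $\cB$ is a certificate in each~$G_i$, each $\tau_i$ is a $k$-tangle, and $\tau_{i-1}$ survives as~$\tau_i$. The sum of the numbers of vertices and edges drops at each step, so the process ends with some graph~$G_m$.

As \ref{R3} does not apply, $G_m$ is connected. In particular, no vertex outside $T$ is isolated. No such vertex has degree~$2$, as \ref{R2} does not apply. None has degree~$1$, since its edge would lie on no path between terminals and could be deleted by~\ref{R1}. By Proposition~\ref{prop:edge}, $G_m$ has fewer than $M(k)$ edges.
\end{proof}

\begin{remark}
In~\cite{ABJKW}, vertices are suppressed only when $k\ge3$. This can be arranged here too. For $k=1$ or $k=2$, some component or block, respectively, lies in all big sides of~$\tau$ \cite[(2.6)]{GMX}. Use $\cB=\{X\}$, where $X$ consists of a vertex of that component or of the ends of an edge of that block, and apply~\ref{R1} for as long as possible before~\ref{R3}.
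\end{remark}

\subsection{Transferring weight functions}

It remains to follow a weight function back along the reductions.

\begin{lemma}\label{lem:weights}
Let $\cB$ be a certificate in $G$, and let $G'$ be a reduction of~$G$. If a weight function $w'$ on $V(G')$ induces $\tau_\cB(G')$, then its extension $w$ by zero induces $\tau_\cB(G)$.
\end{lemma}

\begin{proof}
Let $(A,B)\in\tau_\cB(G)$, and put $A':=A\cap V(G')$ and $B':=B\cap V(G')$. Then $(A',B')$ is a separation of~$G'$, unless $G'$ arose by suppressing a vertex $v$ with neighbours $x\in A\setminus B$ and $y\in B\setminus A$. In that case $v\in A\cap B$, and we add $y$ to~$A'$, so that $y$ replaces $v$ in the separator. In either case, $(A',B')$ is now a separation of $G'$ of order at most $|A\cap B|$. Since $T\subseteq V(G')$, the set $B'$ includes a member of~$\cB$. So $(A',B')\in\tau_\cB(G')$, and
\[
w(A)\le w'(A')<w'(B')=w(B).\qedhere
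\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:reduction}]
Let $G':=G_m$ and $\tau':=\tau_m$ be as in the proof of Theorem~\ref{main:sequence}. Then $G'$ is a connected topological minor of $G$ with fewer than $M(k)$ edges. Now apply Lemma~\ref{lem:weights} to the $m$ reductions in reverse order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:cor}]
A connected graph with fewer than $M(k)$ edges has at most $M(k)$ vertices, so (i) follows from Theorem~\ref{main:reduction}. Up to isomorphism there are finitely many such graphs, each with finitely many $k$-tangles. For each of these tangles choose an inducing weight function by Theorem~\ref{thm:EKT}, and let $K(k)$ be the largest total weight that occurs. Then (ii) follows from Theorem~\ref{main:reduction} as well.
\end{proof}

\end{document}
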